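\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\eT}{\mathcal{T}}
\newcommand{\eW}{\mathcal{W}}
\newcommand{\eB}{\mathcal{B}}

\newtheorem{THEO}{\bf Theorem}
\newtheorem{DEF}{\bf Definition}
\newtheorem{PR}{\bf Proposition}
\newtheorem{COR}{\bf Corollary}
\newtheorem{LM}{\bf Lemma}

\begin{document}
\title[Complex structures on standard tractors]{Complex structures on standard tractors:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Leitner's local description, by $\ell$-Fefferman metrics, of the Lorentzian conformal
structures with a conformal Killing field whose adjoint tractor is a complex structure. The statement needs one
correction: the $1$-form $\ell$ must be shifted by an explicit term which is quadratic in the Nijenhuis tensor.
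We prove the corrected theorem in full generality, and show by an example that the uncorrected one fails in every
even dimension greater than four.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fefferman's construction (cf.\ \cite{Fef76}, \cite{Lee86}) turns a strictly pseudoconvex CR-structure into a
Lorentzian conformal structure on a circle bundle. Sparling characterised these spaces locally by a lightlike
Killing field (cf.\ \cite{Gra87}). In tractor language, they are the spaces whose standard tractor bundle has a
parallel orthogonal complex structure (cf.\ \cite{CG10}).

Leitner studied in \cite{Lei05} a weaker condition. The splitting operator assigns to a conformal Killing field $R$
a skew-symmetric endomorphism $\eS(R)$ of the standard tractor bundle, and the problem is to find all Lorentzian
pairs $(c,R)$ with $\eS(R)^2=-id$. He extended the Fefferman construction to partially integrable CR-structures
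and allowed the connection on the circle bundle to be changed by an imaginary $1$-form $\ell$. His main theorem
(Theorem 4 of \cite{Lei05}) states that, locally, the solutions are the resulting $\ell$-Fefferman spaces for which
$d\ell$ is trace-free.

As printed, this statement is false in every even dimension $\geq 6$ (cf.\ Proposition \ref{PR3}). The cause is
one sign in the computation of the scalar curvature. The theorem becomes true when the condition on $\ell$ is
imposed on $\ell-\ell_N$, where $\ell_N$ is an explicit CR-invariant $1$-form built from the squared norm of the
Nijenhuis tensor. We prove this version, in both directions and with no additional hypothesis. The form $\ell_N$
vanishes for integrable CR-structures, in particular for all solutions of dimension $4$, and then the two
statements coincide.

Most of the work in \cite{Lei05} goes into the components of the Riemannian curvature tensor of the Fefferman
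metric and into the rescaling law of the Webster scalar curvature. Our proof needs neither. We lift the
Tanaka-Webster connection to the circle bundle and observe that its torsion is trace-free. Consequently, the two
scalar curvatures differ only by a quadratic expression in the torsion, and the Ricci curvature along the fibre
is the contraction of the torsion with the contact form's differential. This is all the curvature that the
problem involves. The CR-invariance of the construction is then deduced from the conformal invariance of $\eS$.

Several ideas below are due to others. The passage from $\eS(R)^2=-id$ to a CR-structure is that of \cite{Lei05},
in shortened form. Modifying Leitner's metric by the squared norm of the Nijenhuis tensor is an idea of
Taghavi-Chabert \cite{TC23}, who introduced a one-parameter family of such metrics and characterised them in the
manner of Sparling, by a long computation. Our corrected metric is of this kind, and the combination
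$scal^W-\nu$ of Theorem \ref{TH1} already occurs in his Einstein metrics \cite{TC22}. The lifted connection is a
special case of the connections with torsion studied by Petit \cite{Pet26}, and Theorem \ref{TH1} is a relative
of the classical scalar curvature identities of contact metric geometry (cf.\ \cite{Ols79}). Nagase \cite{Nag19}
computed the full curvature of a Fefferman metric over contact Riemannian manifolds and states a proportionality
of scalar curvatures; we have not compared his conventions with ours. All our comparisons with Leitner's work refer
to the text \cite{Lei05}, not to the later article \cite{Lei10}. No result of the papers in this paragraph is used.

Sections \ref{s2} and \ref{s3} fix the definitions. Section \ref{s4} contains the curvature calculation, and
section \ref{s5} decides when the vertical field of an $\ell$-Fefferman metric gives a complex structure.
Section \ref{s6} shows that every solution is an $\ell$-Fefferman space. The main result is Theorem \ref{TH2} in
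section \ref{s7}. It is followed by the counterexample, which is not needed for its proof.

\section{CR-manifolds and the Tanaka-Webster connection}\label{s2}

Our definitions are those of \cite{Lei05}, except that we extend all tensors complex linearly.
Let $M$ be a manifold of dimension $n=2m+1\geq 3$, let $\theta$ be a contact form with kernel $H$, and let $J$ be
a complex structure on $H$. We assume that the Levi-form
\[L_\theta(X,Y):=d\theta(X,JY)\]
is symmetric and positive definite on $H$. This means that $(H,J)$ is a partially integrable, strictly
pseudoconvex CR-structure with pseudo-Hermitian form $\theta$. Let $T$ be the Reeb field, and extend $J$ and
$L_\theta$ by $JT=0$. The eigenbundles of $J$ for $i$ and $-i$ are $T_{10}$ and $T_{01}$, with projections
$pr_{10}$ and $pr_{01}$.

We use local orthonormal frames $e_1,\dots,e_{2m}$ of $H$ with $Je_{2\alpha-1}=e_{2\alpha}$, and we put
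$Z_\alpha=\frac1{\sqrt2}(e_{2\alpha-1}-ie_{2\alpha})$ and $Z_{\bar\alpha}=\overline{Z_\alpha}$. The coframe dual to
$T,Z_\alpha,Z_{\bar\alpha}$ is $\theta,\theta^\alpha,\theta^{\bar\alpha}$, so that
\[d\theta=i\sum\theta^\alpha\wedge\theta^{\bar\alpha},\qquad L_\theta=2\sum\theta^\alpha\circ\theta^{\bar\alpha},\]
where $a\circ b=\frac12(a\otimes b+b\otimes a)$. The trace of a $2$-form $\rho$ is
\[\Lambda\rho:=\sum\rho(e_{2\alpha-1},e_{2\alpha})=-i\sum\rho(Z_\alpha,Z_{\bar\alpha}).\]
In particular, $\Lambda d(a\theta)=ma$ for every function $a$.

The Tanaka-Webster connection $\nabla^W$ is the real connection on $TM$ which preserves $T$, $J$ and $L_\theta$
and satisfies
\begin{equation}\label{TW}
\nabla^W_TU=pr_{10}[T,U],\qquad \nabla^W_{\bar V}U=pr_{10}[\bar V,U]\qquad\mbox{for } U,V\in\Gamma(T_{10}).
\end{equation}
It exists and is unique: the first formula is compatible with $L_\theta$ because the flow of $T$ preserves
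$d\theta$, and the conjugate of the second formula determines $\nabla^W_VU$ by duality. We write $Tor^W$ and $R^W$
for its torsion and curvature, with the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The imaginary
$1$-form $\omega:=\sum\theta^\alpha(\nabla^WZ_\alpha)$ satisfies $d\omega=\sum\theta^\alpha(R^W(\cdot,\cdot)Z_\alpha)$,
and the Webster scalar curvature is
\[scal^W:=\sum d\omega(Z_\beta,Z_{\bar\beta})=i\Lambda d\omega .\]
Finally, we set
\[N_{\alpha\beta\gamma}:=-L_\theta([Z_\alpha,Z_\beta],Z_\gamma),\qquad \nu:=\sum|N_{\alpha\beta\gamma}|^2 .\]
The $N_{\alpha\beta\gamma}$ are the components of the Nijenhuis tensor, up to a constant factor, and $\nu$
vanishes identically exactly when $T_{10}$ is integrable. Replacing $\theta$ by $e^{2u}\theta$ multiplies $\nu$ by
$e^{-2u}$. Hence $\nu\theta$ depends only on the CR-structure.

\begin{LM}\label{LM1}
\begin{enumerate}
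\item We have $\theta\circ Tor^W=d\theta$ and $pr_{10}Tor^W(U,\cdot)=0$ for $U\in T_{10}$. In particular,
\[Tor^W(Z_\alpha,Z_{\bar\beta})=i\delta_{\alpha\beta}T,\qquad
Tor^W(Z_\alpha,Z_\beta)=\sum N_{\alpha\beta\gamma}Z_{\bar\gamma}.\]
\item $\sum N_{\alpha\beta\gamma}\overline{N_{\gamma\beta\alpha}}=\nu/2$.
\item $\sum L_\theta(R^W(e_i,e_j)e_j,e_i)=2\,scal^W-\nu$.
\end{enumerate}
\end{LM}

\noindent{\bf Proof.} (1) The first identity holds because $\theta$ is parallel. By \eqref{TW}, the vectors
$Tor^W(U,T)$ and $Tor^W(U,\bar V)$ have no $T_{10}$-part. By conjugation, $Tor^W(U,\bar V)$ is then a multiple of $T$.
Since $d\theta$ is closed and parallel, the cyclic sum of $d\theta(Tor^W(X,Y),Z)$ vanishes. For two arguments
$U,V$ in $T_{10}$ and one in $T_{01}$ this says $pr_{10}Tor^W(U,V)=0$.

(2) For three arguments in $T_{10}$ the same cyclic sum gives
$N_{\alpha\beta\gamma}+N_{\beta\gamma\alpha}+N_{\gamma\alpha\beta}=0$. Multiply by
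$\overline{N_{\gamma\beta\alpha}}$ and sum. As $N$ is skew in its first two indices, the middle term gives $-\nu$
and each of the other two gives the sum in (2).

(3) The first Bianchi identity (cf.\ \cite{KN63}, Ch.\ III, Theorem 5.3) says that the cyclic sums of
$R^W(X,Y)Z$ and of $Tor^W(Tor^W(X,Y),Z)+(\nabla^W_XTor^W)(Y,Z)$ agree. We insert $Z_\alpha,Z_{\bar\beta},Z_\beta$,
apply $\theta^\alpha$ and sum. By (1), $Tor^W$ and its covariant derivatives have no $T_{10}$-part if one of the
two arguments lies in $T_{10}$. So only one torsion term survives, and
\[\sum\theta^\alpha\big(R^W(Z_\alpha,Z_{\bar\beta})Z_\beta\big)-scal^W
=\sum\theta^\alpha\big(Tor^W(Tor^W(Z_\beta,Z_\alpha),Z_{\bar\beta})\big)=-\frac\nu2\]
by (2). Since $R^W(X,Y)$ preserves $T_{10}$ and $T_{01}$, the left side of (3) is the first sum in this line plus its
conjugate.\hfill$\Box$

\section{The Fefferman metric}\label{s3}

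Let $F_c\to M$ be the circle bundle of real rays in the canonical bundle, which is spanned locally by
$\tau=\theta\wedge\theta^1\wedge\dots\wedge\theta^m$. We give the ray of $e^{i\varphi}\tau$ the fibre coordinate
$\varphi$. The connection induced by $\nabla^W$ on $F_c$ is $i\,d\varphi-\omega$, and one sets
\[A_\theta:=i\,d\varphi-\omega-\frac{i}{2(m+1)}\,scal^W\,\theta .\]

\begin{DEF} (cf.\ \cite{Lei05}) For $\ell\in\Omega^1(M;i\RR)$, the $\ell$-Fefferman metric on $F_c$ is
\[f_{\theta,\ell}:=L_\theta+2\,\theta\circ\sigma,\qquad\mbox{where}\quad
\sigma:=-\frac{2i}{m+2}(A_\theta+\ell).\]
Its fundamental vector field is $R:=2S$, where $S:=\frac{m+2}2\partial_\varphi$.
\end{DEF}

We have $\sigma(S)=1$, and $d\sigma$ is a $2$-form on $M$. Its trace is
\begin{equation}\label{lambda}
\lambda:=\Lambda d\sigma=\frac{scal^W}{m+1}-\frac{2i}{m+2}\Lambda d\ell .
\end{equation}
A closed form added to $\ell$ is absorbed locally by a translation of $\varphi$, which preserves $R$. As in
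\cite{Lei05}, we put
\[H^1_{tr}(M,T_{10}):=\{\ell\in\Omega^1(M;i\RR):\Lambda d\ell=0\}\,/\,\{\ell\in\Omega^1(M;i\RR):d\ell=0\}.\]
This space does not depend on $\theta$. The correction mentioned in the introduction is the CR-invariant form
\[\ell_N:=-\frac{i(m+2)}{2m(m+1)}\,\nu\,\theta .\]
It is normalised so that \eqref{lambda} becomes
\begin{equation}\label{defect}
scal^W-\nu-(m+1)\lambda=\frac{2i(m+1)}{m+2}\,\Lambda d(\ell-\ell_N).
\end{equation}

\section{The scalar curvature of a Fefferman metric}\label{s4}

Let $f=f_{\theta,\ell}$, with Levi-Civita connection $\nabla$ and curvature $R^f$. We identify vectors on $M$ with
their lifts to $\ker\sigma$. Then $TF_c=H\oplus\RR T\oplus\RR S$, and the $1$-forms dual to $S$ and $T$ are
$\theta$ and $\sigma$. We put $JS=0$. The field $R$ is Killing, so $f(\nabla_XR,Y)=d\theta(X,Y)$, which means
$\nabla R=J$. We recall that every Killing field $R$ of a metric $f$ satisfies
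\begin{equation}\label{kill}
\nabla_X(\nabla R)=R^f(X,R).
\end{equation}

\begin{THEO}\label{TH1} The $\ell$-Fefferman metric satisfies
\[Ric^f(R,\cdot)=m\sigma+\lambda\theta\qquad\mbox{and}\qquad scal^f=2(scal^W-\nu)-\lambda .\]
\end{THEO}

\noindent{\bf Proof.} Let $D$ be the connection on $TF_c$ which is the pull-back of $\nabla^W$ on $H\oplus\RR T$
and has $DS=0$. It preserves $f$ and $J$. Its curvature is the pull-back of $R^W$, so its scalar curvature is
$scal^D=2\,scal^W-\nu$ by Lemma \ref{LM1}(3). Its torsion is
\[t=Tor^W+d\sigma\otimes S,\qquad t(S,\cdot)=0 .\]
By Lemma \ref{LM1}(1), each map $X\mapsto t(X,Y)$ has zero diagonal in the frame $Z_\alpha,Z_{\bar\alpha},T,S$.
Write $\nabla=D+B$. Then $B_X$ is skew-symmetric and $B_XY-B_YX=-t(X,Y)$. Hence $X\mapsto B_XY$ is trace-free as
well, and therefore all contractions of $B$ vanish.

By \eqref{kill} we have $R^f(X,R)Y=(\nabla_XJ)Y=B_XJY-JB_XY$. We take the trace over $X$. The first term drops out,
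and
\[Ric^f(R,Y)=-\sum f(B_{e_i}Je_i,Y)=f(\Lambda t,Y)=f(mT+\lambda S,Y).\]
This is the first formula.

For the second one we contract the identity
\[R^D(X,Y)=R^f(X,Y)-(\nabla_XB)_Y+(\nabla_YB)_X+[B_X,B_Y]\]
twice. The derivative terms and one half of the commutator involve contractions of $B$, so they vanish. With
$B_{abc}=f(B_{E_a}E_b,E_c)$ and $t_{abc}=f(t(E_a,E_b),E_c)$ in any frame $E_a$, what remains is
\[scal^f=scal^D-B_{abc}B^{bac}.\]
The Koszul formula reads $2B_{abc}=-t_{abc}+(t_{bca}+t_{acb})$. The first summand is skew in $a,b$ and the second is
symmetric, so
\[B_{abc}B^{bac}=\tfrac14\,t_{abc}t^{abc}+\tfrac12\,t_{abc}t^{cba}.\]

We evaluate these sums in the frame $Z_\alpha,Z_{\bar\alpha},T,S$, where raising an index exchanges $Z_\alpha$
with $Z_{\bar\alpha}$ and $T$ with $S$. The components of $t$ with no entry $T$ or $S$ are the
$N_{\alpha\beta\gamma}$ and their conjugates. They contribute $2\nu$ to $t_{abc}t^{abc}$ and, by Lemma \ref{LM1}(2),
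$\nu$ to $t_{abc}t^{cba}$. Every other term has a factor with an entry $S$, and the only non-zero components of this
kind are $f(t(Z_\alpha,Z_{\bar\alpha}),S)=i$ and their conjugates. In $t_{abc}t^{abc}$ such a component is multiplied
by $d\sigma(Z_{\bar\alpha},Z_\alpha)$, and the sum over $\alpha$ is $\lambda$. Counting the conjugates and the two
positions of the factor, we get $4\lambda$. In $t_{abc}t^{cba}$ it is multiplied by
$\theta^\alpha(Tor^W(T,Z_\alpha))=0$. Thus
\[B_{abc}B^{bac}=\tfrac14(2\nu+4\lambda)+\tfrac12\nu=\nu+\lambda,\]
and the second formula follows.\hfill$\Box$

\medskip
Inserting \eqref{lambda} gives
\[scal^f=\frac{2m+1}{m+1}\,scal^W+\frac{2i}{m+2}\Lambda d\ell-2\nu .\]
Theorem 2 of \cite{Lei05} is this formula without its last term. The difference arises in the proof of Lemma 7
there. In the formula for $\sum R^f(X^*,e_i^*,Je_i^*,JV^*)$, the term $L_\theta(\eB(X,e_i),\eB(e_i,V))$ carries a
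minus sign, whereas the preceding expression for $R^f$ and the rule $\eB(X,JY)=-J\eB(X,Y)$ give a plus sign.
Changing this sign lowers the scalar curvature by $2\nu$.

\section{Conformal tractor calculus for Fefferman spaces}\label{s5}

We need only the defining formulae of tractor calculus (cf.\ \cite{CG02}, \cite{CSS01}). Let $(F^{n+1},c)$ be a
conformal manifold with $n\geq2$, and choose $f\in c$. We use the sign convention
\[P:=\frac1{n-1}\Big(\frac{scal^f}{2n}f-Ric^f\Big)\]
for the Schouten tensor. For a vector $X$ and a covector $\eta$ let
\[\{X,\eta\}Y:=\eta(Y)X-f(X,Y)\eta^\sharp+\eta(X)Y.\]
Then the Weyl tensor is
\begin{equation}\label{weyl}
\eW(X,Y)=R^f(X,Y)+\{X,P(Y)\}-\{Y,P(X)\}.
\end{equation}
The metric $f$ identifies the standard tractor bundle $\eT(F)$ with $\RR\oplus TF\oplus\RR$, and the adjoint tractor
bundle with $TF\oplus\mathfrak{co}(TF)\oplus T^*F$. An adjoint tractor $(\xi,\psi,\eta)$ with skew-symmetric $\psi$
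acts on $\eT(F)$ by
\begin{equation}\label{act}
(a,X,b)\mapsto\big(\eta(X),\ a\xi+\psi X-b\eta^\sharp,\ -f(\xi,X)\big).
\end{equation}
The first two slots of the normal tractor connection are
\[\nabla^{nor}_X(\xi,\psi,\eta)=\big(\nabla_X\xi-\psi X,\ \nabla_X\psi+\{X,\eta\}-\{\xi,P(X)\},\ *\,\big).\]
The splitting operator $\eS$ is conformally invariant. It assigns to a vector field $\xi$ the unique adjoint tractor
with first slot $\xi$ such that $\partial^*\nabla^{nor}\eS(\xi)=0$. On a $1$-form $X\mapsto(0,\Phi(X),*)$, the only
possibly non-zero slot of $\partial^*$ is the covector $Y\mapsto tr(X\mapsto\Phi(X)Y)$.

\begin{LM}\label{LM2} Let $R$ be a Killing field of $f$, and put $\psi=\nabla R$ and $\eta=P(R)$. Then
$\eS(R)=(R,\psi,\eta)$. This tractor is a complex structure if and only if
\begin{enumerate}
\item $R$ and $\eta^\sharp$ are lightlike and lie in $\ker\psi$, and $\eta(R)=-1$, and
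\item $\psi^2=-id$ on the orthogonal complement of $R$ and $\eta^\sharp$.
\end{enumerate}
\end{LM}

\noindent{\bf Proof.} By \eqref{kill} and \eqref{weyl} we have $\nabla^{nor}_X(R,\psi,\eta)=(0,\eW(X,R),*)$. This is
annihilated by $\partial^*$, because $\eW$ is trace-free. By \eqref{act}, the square of $\eS(R)$ maps
\[(1,0,0)\mapsto\big(\eta(R),\psi R,-f(R,R)\big),\qquad
(0,0,1)\mapsto\big(-\eta(\eta^\sharp),-\psi\eta^\sharp,\eta(R)\big).\]
So it equals $-id$ on these two tractors exactly when (1) holds. It then also equals $-id$ on their images
$(0,R,0)$ and $(0,-\eta^\sharp,0)$. A complement to these four tractors consists of the $(0,X,0)$ with $X$ orthogonal
to $R$ and $\eta^\sharp$, and there $\eS(R)$ acts as $\psi$.\hfill$\Box$

\begin{PR}\label{PR1} For the fundamental field $R$ of $f_{\theta,\ell}$, the tractor $\eS(R)$ is a complex structure
if and only if $\Lambda d(\ell-\ell_N)=0$.
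\end{PR}

\noindent{\bf Proof.} We have $\psi=J$ and $f(R,\cdot)=2\theta$. With $n=2m+1$, Theorem \ref{TH1} gives
\begin{equation}\label{eta}
\eta=-\tfrac12\sigma+\kappa\theta,\qquad
\kappa=\frac1{2m}\Big(\frac{scal^f}{n}-\lambda\Big)=\frac{scal^W-\nu-(m+1)\lambda}{mn}.
\end{equation}
Thus $\eta^\sharp=-\frac12T+\kappa S$. All conditions of Lemma \ref{LM2} hold automatically, except that
$\eta^\sharp$ has to be lightlike. Since $f(\eta^\sharp,\eta^\sharp)=-\kappa$, the claim follows from
\eqref{defect}.\hfill$\Box$

\begin{COR}\label{CO1} If $\tilde\theta=e^{2u}\theta$, then $f_{\tilde\theta,\ell}=e^{2u}f_{\theta,\ell}$ for every $\ell$.
\end{COR}

\noindent{\bf Proof.} Put $u_\alpha=Z_\alpha u$, $u_{\bar\alpha}=Z_{\bar\alpha}u$ and
$\zeta=\sum(u_{\bar\alpha}\theta^{\bar\alpha}-u_\alpha\theta^\alpha)$. The frame $\tilde Z_\alpha=e^{-u}Z_\alpha$ has
the coframe $\tilde\theta^\alpha=e^u(\theta^\alpha+2iu_{\bar\alpha}\theta)$, since these forms satisfy
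$d\tilde\theta=i\sum\tilde\theta^\alpha\wedge\tilde\theta^{\bar\alpha}$. So $\varphi$ is unchanged, and
\[L_{\tilde\theta}\equiv e^{2u}(L_\theta+4i\,\theta\circ\zeta)\quad\mbox{modulo }\theta\circ\theta.\]
By \eqref{TW},
\[\tilde\omega(Z_{\bar\beta})=\sum\tilde\theta^\alpha([Z_{\bar\beta},\tilde Z_\alpha])
=\omega(Z_{\bar\beta})-(m+2)u_{\bar\beta}.\]
As $\omega$ and $\tilde\omega$ are imaginary, this gives $\tilde\sigma\equiv\sigma-2i\zeta$ modulo $\theta$. The terms
with $\zeta$ cancel in the metric. Hence $e^{2u}f_{\theta,\ell}=f_{\tilde\theta,\ell+ia\tilde\theta}$ for a real
function $a$ on $M$, which is independent of $\ell$. Now take $\ell=\ell_N$. Proposition \ref{PR1} for $\theta$ shows
that $\eS(R)$ is a complex structure. Proposition \ref{PR1} for $\tilde\theta$ then gives
$0=\tilde\Lambda d(ia\tilde\theta)=ima$.\hfill$\Box$

\medskip
Consequently, the local conformal class $c_{[\ell]}:=[f_{\theta,\ell}]$ depends only on the CR-structure and on the
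class $[\ell]$ of $\ell$ modulo closed forms.

\section{The reconstruction}\label{s6}

\begin{PR}\label{PR2} Let $(F^{n+1},c)$ be Lorentzian with $n\geq2$, and let $R$ be a conformal Killing field with
$\eS(R)^2=-id$. Then, near every point, $c$ contains an $\ell$-Fefferman metric with fundamental field $R$.
\end{PR}

\noindent{\bf Proof.} An adjoint tractor with vanishing first slot preserves the line spanned by $(1,0,0)$, and a
complex structure preserves no real line. So $R$ has no zeros. Locally we may therefore write $F=M\times I$, where
$I$ is an interval with coordinate $r$ and $R=2S$ for $S=\partial_r$. The flow of $R$ preserves $c$, so $c$ contains a
metric $f$ which is independent of $r$. We apply Lemma \ref{LM2} to $f$ and put
\[\theta:=f(S,\cdot),\qquad\sigma:=-2\eta .\]
The tensors $\theta$, $\sigma$ and $\psi$ are independent of $r$. Moreover, $\theta(S)=0$, $\sigma(S)=1$ and
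$d\theta=f(\psi\,\cdot,\cdot)$. In particular, $\theta$ is a $1$-form on $M$.

The lightlike vectors $S$ and $\sigma^\sharp$ span a Lorentzian plane. Its orthogonal complement
$\ker\theta\cap\ker\sigma$ is positive definite and projects isomorphically onto $H:=\ker\theta\subset TM$. On this
complement $\psi$ is an orthogonal complex structure. It descends to a complex structure $J$ on $H$, so $n=2m+1$, and
\[d\theta(X,JY)=f(\psi X,\psi Y)=f(X,Y)\qquad\mbox{for }X,Y\in H.\]
Thus $(H,J)$ is partially integrable and strictly pseudoconvex, with pseudo-Hermitian form $\theta$. Since
$\theta(\sigma^\sharp)=1$ and $\psi\sigma^\sharp=0$, the field $\sigma^\sharp$ projects to the Reeb field. It follows
that $f=L_\theta+2\,\theta\circ\sigma$.

After shrinking $M$ and $I$, we embed $M\times I$ in $F_c$ by $\varphi=\frac{m+2}2r$. The imaginary form
$\ell:=\frac{i(m+2)}2\sigma-A_\theta$ is independent of $r$ and vanishes on $S$. So it is a form on $M$, and
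$f=f_{\theta,\ell}$.\hfill$\Box$

\section{Main Theorem}\label{s7}

\begin{THEO}\label{TH2} Let $(F^{n+1},c)$, $n\geq2$, be a Lorentzian conformal manifold with a conformal Killing
field $R$. The tractor $\eS(R)$ is a complex structure on $\eT(F)$ if and only if $(c,R)$ is locally equivalent to
the class $c_{[\ell_N+\ell]}$ with its fundamental field, for some strictly pseudoconvex, partially integrable
CR-manifold $(M,T_{10})$ and some $[\ell]\in H^1_{tr}(M,T_{10})$. In other words, the map
\[\Psi:\ (T_{10},[\ell])\ \mapsto\ \big(c_{[\ell_N+\ell]},\,\eS(R)\big),\qquad[\ell]\in H^1_{tr}(M,T_{10}),\]
is well defined and surjective onto the local conformal classes with such a complex structure.
\end{THEO}

\noindent{\bf Proof.} The map is well defined by Corollary \ref{CO1}, and it produces complex structures by
Proposition \ref{PR1}. Conversely, if $\eS(R)^2=-id$, then Proposition \ref{PR2} gives locally a metric
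$f_{\theta,\ell'}\in c$ with fundamental field $R$. By Proposition \ref{PR1}, the form $\ell=\ell'-\ell_N$ satisfies
$\Lambda d\ell=0$.\hfill$\Box$

\medskip
The statement in \cite{Lei05} has $c_{[\ell]}$ in place of $c_{[\ell_N+\ell]}$. Since $\Lambda d\ell_N$ is a non-zero
constant multiple of $\nu$, Proposition \ref{PR1} shows that the uncorrected map produces a complex structure only
over integrable CR-manifolds. One might still hope that every solution is conformal to an uncorrected metric which
is fibred in some other way. The following example, a central extension of the Kodaira-Thurston algebra when $m=2$,
excludes this as well.

\begin{PR}\label{PR3} For each $m\geq2$ there is a Lorentzian manifold of dimension $2m+2$ which has a Killing field
$R$ with $\eS(R)^2=-id$, and no non-empty open subset of which is conformal to a metric $f_{\theta',\ell'}$ with
$[\ell']\in H^1_{tr}$.
\end{PR}

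\noindent{\bf Proof.} Let $M$ be the simply connected nilpotent Lie group whose Lie algebra has the basis
$e_1,\dots,e_{2m},T$ and the non-zero brackets
\[[e_{2\alpha-1},e_{2\alpha}]=-T\quad(\alpha=1,\dots,m),\qquad[e_1,e_3]=2e_2 .\]
Let $e^1,\dots,e^{2m},\theta$ be the dual basis, and put $Je_{2\alpha-1}=e_{2\alpha}$. Then $L_\theta=\sum(e^i)^2$ and
$T$ is the Reeb field. From $[Z_1,Z_2]=[Z_1,Z_{\bar2}]=e_2$ and \eqref{TW} we get $\nu=1$ and $\omega=-ie^3$. This
form is closed, so $scal^W=0$.

Let $f=f_{\theta,\ell_N}$. By Proposition \ref{PR1}, its fundamental field satisfies $\eS(R)^2=-id$. Put
$\varepsilon=\frac2{m(m+1)}$. Locally $\sigma=\varepsilon\,ds-\frac\varepsilon2\theta$ for a fibre coordinate $s$, so
$f=L_\theta-\varepsilon(\theta-ds)^2+\varepsilon\,ds^2$. As $T$ is central, the map
$(x,s)\mapsto(x\exp(-sT),s)$ transforms $f$ into the product metric
\[f=h+\varepsilon\,ds^2,\qquad h=\sum(e^i)^2-\varepsilon\,\theta^2,\qquad\mbox{with}\quad
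R=\tfrac2\varepsilon(\partial_s-T).\]
The Ricci tensor of a left-invariant metric on a nilpotent group is given, for dual bases $E_a$ and $E^a$, by
\[Ric^h(X,X)=-\tfrac12\sum h([X,E_a],[X,E^a])+\tfrac14\sum h([E_a,E_b],X)\,h([E^a,E^b],X)\]
(cf.\ \cite{Bes87}, 7.38; the formula holds in any signature). Here the Ricci endomorphism is diagonal in the basis
$e_1,\dots,e_{2m},T$, with the entries
\[\tfrac\varepsilon2-2,\quad\tfrac\varepsilon2+2,\quad\tfrac\varepsilon2-2,\quad
\tfrac\varepsilon2,\ \dots,\ \tfrac\varepsilon2,\quad-\tfrac1{m+1}.\]
Their sum is $-\frac{2m+1}{m+1}=n\lambda$, which checks Theorem \ref{TH1} independently. The last eigenvalue is
simple, so every timelike eigenvector is a multiple of $T$.

The fundamental field $R'$ of any $\ell$-Fefferman metric has two properties which hold for all metrics in the
conformal class.
\begin{enumerate}
\item[(a)] On $R'^\perp/\RR R'$, the map $\nabla R'$ induces the complex structure $J'$ of the underlying
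CR-manifold plus a multiple of the identity.
\item[(b)] $\eW(X,R')R'=0$ for all $X\perp R'$.
\end{enumerate}
Both are conformally invariant, so it suffices to check them for the $\ell$-Fefferman metric $f'$ itself. There
(a) follows from $\nabla R'=J'$. For $X\in H'$, equation \eqref{kill} gives
$R^{f'}(X,R')R'=(\nabla_XJ')R'=-J'\nabla_XR'=X$. By \eqref{eta}, the Schouten terms in \eqref{weyl} contribute $-X$.
This proves (b), as the case $X=R'$ is trivial.

Suppose now that $f$ is conformal to some $f_{\theta',\ell'}$ with $[\ell']\in H^1_{tr}$ on an open set. Write
$R'=v+b\,\partial_s$ with $v$ tangent to $M$. If $b$ vanished identically, then $\partial_s$ would define a non-zero
element of $R'^\perp/\RR R'$. Being parallel, it would be orthogonal to the image of $\nabla R'$, although the map in (a)
is surjective. So we may pass to a connected open set where $b\neq0$, and there $v$ is timelike.

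The curvature of the product metric takes its values in $\ker ds$. Applying $ds$ to (b) and using \eqref{weyl}, we
find
\[P(R',R')\,ds(X)-b\,P(R',X)=0\qquad\mbox{for all }X\perp R'.\]
Hence $P(R',R')\,ds-b\,P(R')$ is a multiple of $f(R',\cdot)$. Restriction to $TM$ shows that $v$ is an eigenvector
of $Ric^h$, so $v$ is a multiple of $T$. After applying the isometry $s\mapsto-s$ if necessary, we obtain $R'=\chi R$
for a function $\chi$.

Both $R$ and $R'$ are conformal Killing fields, so $d\chi\circ f(R,\cdot)$ is a multiple of $f$. Its rank is at most $2$,
so it vanishes and $\chi$ is constant. By (a) we have $J'=\chi J$, whence $\chi=\pm1$. Therefore $\eS(R')^2=-id$, and
Proposition \ref{PR1} together with $[\ell']\in H^1_{tr}$ forces $J'$ to be integrable. But $J'=\pm J$ on the common
local leaf space of $R$ and $R'$, and $J$ has $\nu=1$. This is a contradiction.\hfill$\Box$

\end{document}
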